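\documentclass{llncs}

\usepackage{amsmath,amssymb,enumerate}

\newcommand{\NP}{\ensuremath{\mathbb{NP}}}
\newcommand{\PP}{\ensuremath{\mathbb{P}}}
\newcommand{\F}{\mathcal{F}}

\title{No Dichotomy for Efficient Domination, Domination, Hamiltonicity and Coloring on Finitely Defined Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Let $\F$ be a finite set of graphs. A graph is {\em $\F$-free} if none of its induced subgraphs belongs to $\F$. The {\em Efficient Domination} (ED) problem asks whether the vertex set of a given graph can be partitioned into closed neighborhoods. A long line of work aims at determining for which $\F$ this problem and its relatives are polynomial on $\F$-free graphs, and for which $\F$ they are \NP-complete.

We show that, unless $\PP=\NP$, such a classification is impossible. There are finite sets $\F$ for which ED on $\F$-free graphs is neither polynomial nor \NP-complete, and no algorithm can tell the polynomial cases from the \NP-complete ones. The same holds for Dominating Set, Independent Dominating Set, Hamiltonian Cycle and Coloring.

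We also show that ED is \NP-complete on $P_8$-free bipartite graphs, which settles its complexity on $P_k$-free bipartite graphs for every $k$.
\end{abstract}

\section{Introduction and Basic Notions}\label{sec:intro}

A central aim of algorithmic graph theory is to locate the border between the graph classes on which a problem is tractable and those on which it is hard. Most attention has gone to the {\em finitely defined} classes, which consist of all graphs having no induced subgraph in some finite set $\F$. These graphs are called {\em $\F$-free}.

Let $G=(V,E)$ be a finite simple graph. A set $D\subseteq V$ is {\em dominating} if the closed neighborhoods $N[d]$, $d\in D$, cover $V$. It is an {\em efficient dominating} ({\em e.d.}) set, or perfect code \cite{Biggs}, if they partition $V$. The ED problem is to decide whether $G$ has an e.d. set. Given $G$ and a number $m$, the problems DS and IDS ask for a dominating set and for an independent dominating set of size at most $m$. HC asks for a Hamiltonian cycle. {\sc Coloring} asks for a partition of $V$ into at most $m$ independent sets, and {\sc Clique Cover} (CC) for a partition into at most $m$ cliques.

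For a problem $\Pi$, let $\Pi_\F$ be the set of its yes-instances whose graph is $\F$-free. A language in \NP\ is {\em \NP-intermediate} if it is neither in \PP\ nor \NP-hard, even under polynomial-time Turing reductions.

Brandst\"adt, Leitert and Rautenbach \cite{BLR} proposed a common framework for the complexity of ED on graph classes. For a single forbidden induced subgraph, ED is now known to be always polynomial or \NP-complete \cite{BG,BM16,LPL}. Such dichotomies also hold for DS \cite{Koro} and {\sc Coloring} \cite{KKTW}, and there are many partial results for several forbidden graphs; see e.g. \cite{GJPS,Maly}. The theory of boundary classes \cite{Ale03,AKL,DM,KLMT} was developed in order to classify all finitely defined classes.

There are reasons to hope for a complete answer. If finitely many graphs are forbidden as ordinary subgraphs, then DS and many other problems have a dichotomy with a simple criterion \cite{AKL,JMO}. Independent Set is solvable in quasi-polynomial time on $\F$-free graphs if $\F$ contains a forest with at most three leaves in each component \cite{GLM}, and it is \NP-complete for every other finite $\F$ \cite{Ale82}. Ladner's theorem \cite{Ladner} has been noted as a possible obstacle \cite{DJP}, and Guzm\'an-Pro and Martin \cite{GM} raise a related dichotomy question for digraph homomorphisms. However, the non-dichotomy theorems of \cite{BoGr,FV} work by varying the problem or by using infinitely many restrictions. We know of no earlier one for a fixed classical graph problem on finitely defined classes. Our main result is the following.

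\begin{theorem}\label{thm:main}
Assume $\PP\neq\NP$, and let $\Pi$ be one of the problems ED, DS, IDS, HC and {\sc Coloring}.
\begin{enumerate}[$(i)$]
\item There is a finite set $\F$ such that $\Pi_\F$ is \NP-intermediate. In fact, there are infinitely many such sets for which the problems $\Pi_\F$ are pairwise incomparable under polynomial-time Turing reductions.
\item No algorithm decides, given a finite set $\F$, whether $\Pi_\F$ is polynomial or \NP-complete, even under the promise that it is one of the two.
\item The properties ``$\Pi_\F$ is polynomial'' and ``$\Pi_\F$ is \NP-complete'' of finite sets $\F$ are both $\Sigma^0_2$-complete.
\end{enumerate}
\end{theorem}

In addition, Section~\ref{sec:bip} answers the question of Brandst\"adt and Mosca \cite{BM19} about ED on $P_k$-free bipartite graphs.

Our starting point is that, in reductions from satisfiability or exact cover, edges between the vertices representing constraints often have no effect on the answer. Hardness proofs for chordal graphs exploit this by making these vertices a clique (see e.g. \cite{YL}). We divide them into {\em two} cliques and use the edges in between to record the run of a Turing machine. Finitely many forbidden graphs can verify such a record; a comparable encoding of tilings was used by Braunfeld \cite{Braun} for the joint embedding property.

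The difficulty is that the class is closed under vertex deletion, so one might delete the record and keep the hard instance. We therefore stretch every occurrence of a variable into a long {\em wire} and write a copy of the run along each wire. Any one complete copy bounds the number of complete wires in the whole graph. Thus the machine controls how large a formula fits into an $n$-vertex graph of the class, and Ladner's diagonalization can be carried out by that machine.

\section{Further Basic Notions}

\subsection{Basic notions and properties of graphs}

For $C\subseteq V$, let $N[C]=\bigcup_{v\in C}N[v]$ and $N(C)=N[C]\setminus C$. We write $P_k$ for the path with $k$ vertices, $K_s\square K_2$ for two $s$-cliques joined by a perfect matching, and $\overline{sK_2}$ for the complement of a matching with $s$ edges. Treewidth is denoted by $\mathrm{tw}$. We use the following known results.

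\begin{theorem}\label{thm:cw}
\begin{enumerate}[$(i)$]
\item Graphs of bounded treewidth have bounded clique-width {\rm\cite{CO}}. Clique-width remains bounded if a bounded number of vertices is added {\rm\cite{LR}} or a bounded number of induced subgraphs is complemented {\rm\cite{KLM}}.
\item For graphs of bounded clique-width, an expression of bounded width can be found in polynomial time {\rm\cite{OS}}. Consequently, on these graphs one can solve in polynomial time HC {\rm\cite{EGW}}, {\sc Coloring} {\rm\cite{KR}} (and thus CC), and the problem of finding a smallest vertex set satisfying a fixed $\mathrm{MSO}_1$ formula, which may refer to a fixed number of given vertex sets {\rm\cite{CMR}}.
\end{enumerate}
\end{theorem}

Call a CNF formula {\em balanced} if each clause has three literals and each variable has exactly two positive and two negative occurrences.

\begin{theorem}[\cite{BKS}]\label{thm:sat}
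Satisfiability of balanced formulas is \NP-complete.
\end{theorem}

\subsection{Basic notions and properties of partitioned graphs}

A {\em partitioned graph} is a graph $G$ with an ordered partition $(X,Y)$ of its vertex set. Empty parts are allowed, and induced subgraphs inherit the partition. The components of $G[Y]$ are called {\em pieces}. Their neighborhoods form a hypergraph on $X$, whose {\em incidence graph} we denote by $I$. Thus the nodes of $I$ are the vertices of $X$ and the pieces, and $x$ is adjacent to $C$ in $I$ if $x\in N(C)$.

For $s\ge4$, the partition is {\em $s$-tame} if the following hold:
\begin{enumerate}[(T1)]
\item For every piece $C$, we have $|N[C]|\le10$, and no vertex of $X$ has two neighbors in $C$.
\item $X$ can be partitioned into two cliques $X_1$ and $X_2$.
\item $G[X]$ is $\{K_s\square K_2,\overline{sK_2}\}$-free.
\end{enumerate}
Once $X_1$ and $X_2$ are chosen, the edges between them are called {\em cross edges}. A cross edge is {\em free} if its ends have no common neighbor in $I$.

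A property of partitioned graphs is {\em $h$-local} if it is inherited by induced subgraphs and, whenever it fails, it fails on an induced subgraph with at most $h$ vertices.

\begin{proposition}\label{prop:tame}
Being $s$-tame is $3s$-local.
\end{proposition}

\begin{proof}
All three conditions are inherited. A failure of (T1) is visible on at most $11$ vertices, and a failure of (T3) on $2s$ vertices. If (T3) holds and (T2) fails, then the complement of $G[X]$ has an induced odd cycle. This cycle has no induced $sK_2$, so it has fewer than $3s$ vertices.
\qed
\end{proof}

\subsection{Basic notions and properties of machines}

A {\em machine} $M$ is a deterministic Turing machine with one tape, infinite to the right, that is started on the empty tape and runs forever. The first square is permanently marked. The head starts there and never moves left from it. Some states are designated as {\em tick states}, and $M$ {\em ticks} at time $r\in\{0,1,\ldots\}$ if it is then in a tick state. Let $\tau_M(t)$ be the number of ticks at times $r<t$.

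An {\em ordinary symbol} is a possible content of a square, including the mark and the state of the head if these are present. We add three special symbols: $\alpha$ and $\gamma$ stand for an empty unmarked square, and $\beta$ stands for the initial content of the first square. Let $\Sigma$ be the resulting alphabet. A {\em tick symbol} is one that stands for a square holding the head in a tick state.

Let $\delta(a,b,c)$ be the ordinary symbol describing, after one step, a square with content $b$ whose left and right neighbors have contents $a$ and $c$. Here $a$ is ignored if $b$ is marked, and $c$ is ignored if $c$ is marked. If more than one head remains, the value is an arbitrary ordinary symbol. For $p\ge3$, define the infinite word $w_p=\sigma_1\sigma_2\ldots$ by
\begin{equation}\label{eq:word}
\sigma_1\ldots\sigma_p=\alpha\beta\gamma^{p-2},\qquad
\sigma_{i+p}=\delta(\sigma_i,\sigma_{i+1},\sigma_{i+2})\quad(i\ge1).
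\end{equation}

\begin{proposition}\label{prop:word}
\begin{enumerate}[$(i)$]
\item For all $p\ge3$, the first $\nu$ letters of $w_p$ include at most $\tau_M(\nu)$ tick symbols.
\item For $t\ge2$, the first $t^2+1$ letters of $w_{t+1}$ include exactly $\tau_M(t)$ tick symbols.
\end{enumerate}
\end{proposition}

\begin{proof}
Drop $\sigma_1$ and cut the rest into rows $0,1,\ldots$ of length $p-1$. By induction, row $r$ shows the first $p-1$ squares at time $r$, as long as the head has not left these squares. Once it has, no further row contains a head. The first $\nu$ letters meet only rows $r<\nu$, which gives $(i)$. Before time $t$ the head stays on the first $t$ squares, which gives $(ii)$.
\qed
\end{proof}

\section{Tame Partitions in General}

Since CC is {\sc Coloring} on the complement graph, and all graphs in $\F$ can be complemented, it suffices to prove Theorem~\ref{thm:main} for ED, DS, IDS, HC and CC. We call these {\em the five problems}.

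The first lemma lets us define classes of graphs by means of partitions. It rests on the near-uniqueness of sparse-dense partitions, as used by Feder, Hell, Klein and Motwani \cite{FHKM}. Zverovich \cite{Zve} proved a finiteness theorem of this kind for conditions on the two parts separately; we also need conditions involving both.

\begin{lemma}\label{lem:finite}
Fix an $h$-local property, $h\ge2$, that implies {\rm(T1)} and {\rm(T2)}, and call the partitions having it {\em valid}.
\begin{enumerate}[$(i)$]
\item A graph has a valid partition if and only if each of its induced subgraphs with at most $h^{43}$ vertices has one.
\item If a valid partition exists, one can be found in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(X,Y)$ and $(X',Y')$ be valid partitions of the same graph. Then $X\cap Y'$ is a union of two cliques, each with at most $10$ vertices, and so is $X'\cap Y$. Hence two valid partitions differ on at most $40$ vertices. For $(ii)$, insert the vertices one at a time, and after each insertion try all ways of moving at most $41$ vertices to the other part.

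For $(i)$, let $G=(V,E)$ have no valid partition while all its proper induced subgraphs have one. We show $|V|\le h^{43}$. Choose $v\in V$ and a partition $\pi$ of $V$ that is valid on $G-v$. For $S\subseteq V$, let $\pi_S$ arise from $\pi$ by moving the vertices of $S$ to the other part, and choose a set $W_S$ of at most $h$ vertices on which $\pi_S$ is not valid. Put
\[
\mathcal S_0=\{\emptyset\},\qquad
\mathcal S_{i+1}=\{S\cup\{u\}\mid S\in\mathcal S_i,\ u\in W_S\setminus S\}.
\]
Let $U$ be the union of the sets $W_S$ with $S\in\mathcal S_0\cup\ldots\cup\mathcal S_{41}$. Then $|U|\le h^{43}$.

Suppose that $G[U]$ has a valid partition $\pi'$, and let $T\subseteq U$ be the set on which $\pi'$ differs from $\pi$. Both are valid on $U\setminus\{v\}$, so $|T|\le41$. If $S\in\mathcal S_i$ with $i\le41$ and $S\subseteq T$, then $\pi_S$ and $\pi'$ must differ at some $u\in W_S$. Thus $u\in T\setminus S$, and $S\cup\{u\}$ is a subset of $T$ in $\mathcal S_{i+1}$. Starting from $\emptyset$, we obtain a subset of $T$ with $42$ elements, a contradiction. Hence $G[U]$ has no valid partition, and $U=V$.
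\qed
\end{proof}

The free edges may make the clique-width of a tame graph large. Nevertheless, they do not make our problems hard.

\begin{lemma}\label{lem:easy}
For fixed $s$ and $k$, each of the five problems is solvable in polynomial time on graphs given with an $s$-tame partition such that $\mathrm{tw}(I)\le k$.
\end{lemma}

\begin{proof}
Choose $X_1,X_2$, and let $G^\circ$ be $G$ without its free edges. Delete from $G^\circ$ the edges inside $X_1$ and inside $X_2$. Every remaining edge lies in $N[C]$ for some piece $C$. Replacing each piece $C$ by $N[C]$ in a tree decomposition of $I$ shows that the remaining graph has treewidth less than $10(k+1)$. By Theorem~\ref{thm:cw}~$(i)$, $G^\circ$ has bounded clique-width.

For $S\subseteq X$ with $|S|\le2s$, let $G_S$ be $G^\circ$ together with all free edges having an end in $S$. These polynomially many spanning subgraphs of $G$ also have bounded clique-width, so Theorem~\ref{thm:cw}~$(ii)$ applies to them.

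\smallskip\noindent
{\em ED and IDS.} An independent set $D$ has at most two vertices in $X$. If $D\cap X=S$, then every vertex of $D$ has the same neighbors in $G$ and in $G_S$. So we search in each $G_S$ with $|S|\le2$ for a smallest solution $D$ with $D\cap X=S$.

\smallskip\noindent
{\em DS.} Let $D$ be a minimum dominating set of $G$. For $i=1,2$, let $S_i$ be a minimal subset of $D\cap X_i$ having the same neighbors in $X_{3-i}$ as $D\cap X_i$. Each vertex of $S_i$ has a neighbor in $X_{3-i}$ that is adjacent to no other vertex of $S_i$. As $K_s\square K_2$ is excluded, $|S_i|<s$. Moreover, $D$ dominates $G_{S_1\cup S_2}$. So it suffices to take the best solution over all $G_S$.

\smallskip\noindent
{\em HC.} Orient a Hamiltonian cycle with as few cross edges as possible. If two cross edges $ab$ and $a'b'$ were both directed from $X_i$ to $X_{3-i}$, then replacing them by $aa'$ and $bb'$ would give a Hamiltonian cycle with fewer cross edges. Thus there are at most two cross edges, and the cycle lies in some $G_S$.

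\smallskip\noindent
{\em CC.} Let $\theta$ denote the least number of cliques covering a graph. A clique containing a free edge lies in $X$. If a cover uses two or more cliques inside $X$, they can be replaced by $X_1$ and $X_2$. Hence
\[
\theta(G)=\min\bigl\{\theta(G^\circ),\ 1+\min_Q\theta(G^\circ-Q)\bigr\},
\]
where $Q$ ranges over the maximal cliques of $G[X]$. For such a clique, each of $Q\cap X_1$ and $Q\cap X_2$ is the set of common neighbors of the other on the opposite side. Let $S$ be a minimal subset of $Q\cap X_1$ whose set of common neighbors in $X_2$ is $Q\cap X_2$. For each $u\in S$, some vertex of $X_2$ is adjacent to all of $S$ except $u$. As $\overline{sK_2}$ is excluded, $|S|<s$. Since $S$ determines $Q$, all these cliques can be listed in polynomial time.
\qed
\end{proof}

We turn to hard instances. An {\em $L$-frame with $k$ wires} is a partitioned graph satisfying (T1) and (T2), with specified cliques $X_1,X_2$ and without cross edges, whose incidence graph arises as follows:
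\begin{enumerate}[(1)]
\item Take a loopless multigraph with $k$ edges and minimum degree at least $3$. Its vertices are the {\em branch nodes}.
\item Replace each edge by a path, called a {\em wire}, whose interior contains $L$ or $L+1$ vertices of $X$, lying alternately in $X_1$ and $X_2$.
\item Attach to the nodes of this graph any number of pendant paths of length one or two, each ending in a new vertex of $X$, called a {\em leaf}.
\end{enumerate}
A {\em completion} of a frame is obtained by adding any set of free cross edges.

\begin{lemma}\label{lem:hard}
Let $\Pi$ be one of the five problems. Given a balanced formula $\varphi$ with $k$ occurrences of literals and an even number $L\ge2$, one can construct in time polynomial in $k+L$ an $L$-frame with $k$ wires (and a bound $m$, if $\Pi$ requires one) such that each of its completions is a yes-instance of $\Pi$ if and only if $\varphi$ is satisfiable.
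\end{lemma}

\begin{proof}
For the problems other than HC, we first stretch $\varphi$. Consider an occurrence of a literal $\ell$ in a clause $K$. Let $r=L$ if $\ell$ is positive, and $r=L+1$ otherwise. Introduce new variables $u_1,\ldots,u_r$ and the chain of clauses
\[
(\ell\vee\neg u_1),\ (u_1\vee\neg u_2),\ \ldots,\ (u_{r-1}\vee\neg u_r),
\]
and replace the occurrence in $K$ by $u_r$. Doing this for all occurrences gives a formula $\varphi'$ that is satisfiable if and only if $\varphi$ is.

Let $m$ be the number of variables of $\varphi'$, and let $X$ be its set of clauses. Put the clauses with three literals into $X_1$. Along each chain, alternate between $X_1$ and $X_2$, with the last clause in $X_2$. Make $X_1$ and $X_2$ cliques. By the choice of $r$, each variable has all its positive occurrences in one of the two cliques and all its negative occurrences in the other. We represent each variable by one piece, so that $I$ is the incidence graph of $\varphi'$. This gives an $L$-frame with $k$ wires.

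\smallskip\noindent
{\em CC.} The piece is a single vertex $v$, adjacent to the clauses in which the variable occurs. In any completion, $N(v)$ consists of two cliques with no edge between them: the clauses containing $v$ and those containing $\neg v$. As $Y$ is independent, a cover by $m$ cliques has exactly one clique for each variable. Such a cover therefore exists if and only if $\varphi'$ is satisfiable.

\smallskip\noindent
{\em ED, DS and IDS.} The piece is a triangle $\{v,\neg v,v^*\}$, and each literal is adjacent to the clauses containing it. Every dominating set meets each triangle, because $v^*$ has no other neighbors. An e.d. set has exactly one vertex in each triangle, and hence none in $X$, so it has size $m$. A dominating set of size at most $m$ also has one vertex in each triangle and none in $X$, so its literals satisfy $\varphi'$.

Conversely, take a satisfying assignment of $\varphi$ and select one true occurrence in every clause. Put the true literals of the original variables into $D$. For each occurrence, add
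\begin{itemize}
\item $u_1,\ldots,u_r$ if it is selected,
\item $\neg u_1,\ldots,\neg u_r$ if it is false, and
\item $u_1^*,\neg u_2,\ldots,\neg u_r$ if it is true but not selected.
\end{itemize}
Every clause of $\varphi'$ now has exactly one neighbor in $D$. So in any completion, $D$ is an e.d. set of size $m$, and in particular an independent dominating set.

\smallskip\noindent
{\em HC.} For each occurrence of a literal in $\varphi$, take vertices $x_1,\ldots,x_L$, alternately in $X_1$ and $X_2$. The pieces are as follows:
\begin{itemize}
\item for each $x_i$, a {\em guard} vertex adjacent to $x_i$;
\item for each pair $x_i,x_{i+1}$, a {\em link} vertex $y_i$ adjacent to both;
\item for each clause, a vertex adjacent to the vertices $x_L$ of its three occurrences;
\item for each variable, a $6$-cycle $b_1\ldots b_6$, where $b_1,b_2$ are matched to the vertices $x_1$ of its positive occurrences, and $b_4,b_5$ to those of its negative occurrences.
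\end{itemize}
Every guard, link and clause vertex is also adjacent to its own leaf in $X_1$. Making $X_1$ and $X_2$ cliques gives an $L$-frame with $k$ wires.

Consider a Hamiltonian cycle of a completion. Say that a piece other than a guard {\em takes} $x_i$ if an edge of the cycle joins it to $x_i$. Both edges at each guard are used, so each $x_i$ is taken at most once. Each link and each clause vertex takes at least one vertex $x_i$.

Of the four edges leaving a $6$-cycle, two or four are used. If only two are used, they start at the ends of a Hamiltonian path of the $6$-cycle, that is, at $b_1,b_2$ or at $b_4,b_5$. We can thus choose truth values so that the vertex $x_1$ of every false occurrence is taken by a $6$-cycle. On the wire of such an occurrence, $y_1$ must take $x_2$, then $y_2$ must take $x_3$, and so on up to $x_L$. Hence every clause vertex takes the vertex $x_L$ of a true occurrence, and $\varphi$ is satisfied.

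Conversely, take a satisfying assignment and select one true occurrence in every clause. Traverse each $6$-cycle by a Hamiltonian path so that it takes the vertices $x_1$ of its two false occurrences. Let each clause vertex take the vertex $x_L$ of its selected occurrence. On selected wires let $y_i$ take $x_i$, and on all other wires let $y_i$ take $x_{i+1}$. On true but unselected wires let $y_1$ take $x_1$ as well. Finally, use both edges at each guard, and the edge to the leaf at each link or clause vertex that takes only one vertex.

Now every $x_i$ is taken once and is joined through its guard to a leaf. The chosen edges therefore partition the vertex set into paths, possibly trivial, whose ends are leaves. Edges of the clique $X_1$ join these paths into a Hamiltonian cycle.
\qed
\end{proof}

\section{Graph Classes Defined by Machines}\label{sec:machine}

In this section we prove the following theorem, which needs no complexity assumption.

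\begin{theorem}\label{thm:machine}
From a machine $M$ one can compute a finite set $\F_M$ of graphs with the following properties.
\begin{enumerate}[$(i)$]
\item If $M$ ticks only finitely often, then the five problems are solvable in polynomial time on $\F_M$-free graphs.
\item If $M$ ticks at all but finitely many times, then the five problems are \NP-complete on $\F_M$-free graphs.
\end{enumerate}
\end{theorem}

Fix $M$. The {\em labels} are $\mathsf{start}$ and the pairs $(\sigma,i)$ with $\sigma\in\Sigma$ and $1\le i\le4$. Number them $1,\ldots,q$, and put $s=(2q+1)^2+1$. On the labels and one further value $\mathsf{blank}$, define a relation $\to$ by
\begin{gather*}
\mathsf{blank}\to\mathsf{start}\to(\alpha,1),\\
(\sigma,1)\to(\sigma,2)\to(\sigma,3)\to(\sigma,4)\to\mathsf{blank}\qquad(\sigma\in\Sigma),
\end{gather*}
and by $(\sigma,4)\to(\sigma',1)$ in the following cases: $\sigma\sigma'\in\{\alpha\beta,\beta\gamma,\gamma\gamma\}$; or $\sigma=\gamma$ and $\sigma'$ is ordinary; or both symbols are ordinary. No two values are related in both directions.

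We next explain how labels are read from a partitioned graph. Throughout this section, a {\em walk} is a walk in $I$ that never traverses the same edge twice in succession.
\begin{itemize}
\item A {\em track} is a sequence $x_1\ldots x_r$ of vertices of $X$ for which there is a walk $C_0x_1C_1\ldots x_rC_r$.
\item A {\em fork} is a node of $I$ at which three walks of length three start with distinct first edges.
\item A {\em key} is a sequence $a_1\ldots a_{2q}$ that lists the vertices of $X$ visited, after the initial node, by a walk from a fork to a piece.
\end{itemize}
With respect to a key $a_1\ldots a_{2q}$, a vertex $x\in X$ {\em has label $\lambda$} if it is adjacent in $G$ to both $a_{2\lambda-1}$ and $a_{2\lambda}$. It is {\em blank} if it has no label. We write $x\to y$ if the values of $x$ and $y$ are so related.

A {\em cell} with {\em symbol} $\sigma(c)=\sigma$ is a track $c=c^1c^2c^3c^4$ with labels $(\sigma,1),\ldots,(\sigma,4)$. For cells $c,d$ we say:
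\begin{itemize}
\item $d$ {\em follows} $c$ if $cd$ is a track;
\item $c$ is {\em last} if $cx$ is a track for some blank vertex $x$;
\item $c$ {\em sees} $d$ if $c^1d^2\in E$;
\item a {\em start vertex} $z$, that is, a vertex with label $\mathsf{start}$, {\em covers} $d$ if $zd^1\in E$.
\end{itemize}

A partition is {\em admissible} if it is $s$-tame and the following rules hold with respect to every key.
\begin{enumerate}[(R1)]
\item No vertex has two labels, and the vertices of all keys are blank.
\item No track consists of $4q+8$ blank vertices.
\item If $xyz$ is a track and $y$ is not blank, then $x\to y\to z$ or $z\to y\to x$.
\item A cell with symbol $\alpha$ sees a cell $d$ if and only if $\sigma(d)$ is ordinary.
\item If $c'$ follows $c$ and $d'$ follows $d$, then $c$ sees $d$ if and only if $c'$ sees $d'$.
\item If $c'$ follows $c$, $c''$ follows $c'$, $d'$ follows $d$, and $c$ sees $d'$ but not $d$, then $\sigma(d')=\delta(\sigma(c),\sigma(c'),\sigma(c''))$.
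\item Every start vertex covers all last cells and no cell with symbol $\alpha$.
\item If $d'$ follows $d$, then at most one start vertex covers $d'$ but not $d$. If there is one, then $\sigma(d')$ is a tick symbol.
\end{enumerate}
Rules (R1)--(R3) force sequences of cells to appear, (R4)--(R6) make them spell out the run of $M$, and (R7)--(R8) charge each start vertex to its own tick.

\begin{lemma}\label{lem:local}
Admissibility is $h$-local for a number $h$ computable from $M$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:tame}, we need only consider the rules in an $s$-tame graph $G$. A violation of a rule consists of $O(1)$ walks of length $O(q)$, including those that certify the keys and their forks, and at most two further vertices of $X$. Given these, the violation depends only on equalities and adjacencies among the vertices of $X$ involved. It therefore persists in the subgraph induced by these vertices and all pieces on the walks. This subgraph has $O(q)$ vertices, with an absolute implied constant.

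It remains to show that the rules are inherited by an induced subgraph $G'$. Map each piece of $G'$ to the piece of $G$ containing it. By (T1), two distinct pieces of $G'$ adjacent to the same vertex of $X$ have distinct images. Hence walks are mapped to walks and forks to forks, and all tracks and keys of $G'$ are tracks and keys of $G$. So a violation in $G'$ is a violation in $G$.
\qed
\end{proof}

Let $\F_M$ be the set of graphs with at most $h^{43}$ vertices that have no admissible partition. It is computable from $M$. By Lemmas~\ref{lem:finite} and~\ref{lem:local}, a graph is $\F_M$-free if and only if it has an admissible partition.

\begin{lemma}\label{lem:sound}
Every admissible partition of a graph with $n$ vertices satisfies $\mathrm{tw}(I)\le\tau_M(n)+2$.
\end{lemma}

\begin{proof}
We first find a set $Z\subseteq X$ with $|Z|\le\tau_M(n)$ that meets every cycle of $I$ through a fork. If there is no such cycle, let $Z=\emptyset$. Otherwise, running repeatedly around such a cycle from its fork yields a key. Fix one key, and let $Z$ be the set of all start vertices with respect to it.

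Consider any cycle through a fork. Running around it yields a key as well as arbitrarily long tracks. So it contains a blank vertex by (R1) and a labeled vertex by (R2). In the cyclic sequence of its vertices in $X$, take a maximal run of labeled vertices, together with the blank vertex at either end. By (R3) and the antisymmetry of $\to$, all arrows along this sequence point in the same direction. Read in that direction, the run has the form
\[
z\,c_1c_2\ldots c_\nu,\qquad 1\le\nu\le n,
\]
where $z\in Z$, the $c_i$ are cells, $\sigma(c_1)=\alpha$, and $c_\nu$ is last. In particular, the cycle meets $Z$.

By the definition of $\to$, there is a $p\ge3$ such that $\sigma(c_1)\ldots\sigma(c_\nu)$ is a prefix of a word consisting of $\alpha\beta\gamma^{p-2}$ followed by ordinary symbols. Let $i\ge1$ and $i+p\le\nu$. By (R4), $c_1$ sees $c_{p+1}$ but not $c_p$. By repeated use of (R5), $c_i$ sees $c_{i+p}$ but not $c_{i+p-1}$. Now (R6) gives the recurrence (\ref{eq:word}). Thus the symbols of $c_1,\ldots,c_\nu$ form a prefix of $w_p$. By Proposition~\ref{prop:word}~$(i)$, at most $\tau_M(n)$ of them are tick symbols.

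By (R7), every vertex of $Z$ covers $c_\nu$ but not $c_1$, so it covers $c_j$ but not $c_{j-1}$ for some $j$. By (R8), $\sigma(c_j)$ is a tick symbol, and distinct vertices of $Z$ give distinct indices $j$. Hence $|Z|\le\tau_M(n)$.

Finally, suppose that a component of $I-Z$ has more than one cycle. Repeatedly delete its nodes of degree one. What remains is connected, has minimum degree at least two, and is not a cycle. Any cycle in it therefore has a node of degree at least three. This node is a fork, since walks in a graph of minimum degree two can always be continued. But the cycle avoids $Z$, a contradiction. So each component of $I-Z$ has at most one cycle, and $\mathrm{tw}(I)\le|Z|+2$.
\qed
\end{proof}

\begin{lemma}\label{lem:complete}
Let $t\ge2$, $\tau_M(t)\ge k$ and $L=4q+4t^2+8$. Then every $L$-frame with $k$ wires has an $\F_M$-free completion, which can be constructed in polynomial time.
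\end{lemma}

\begin{proof}
Put $p=t+1$ and $\nu=t^2+1$, so that $L=4q+4\nu+4$. Let $\sigma_1\ldots\sigma_\nu$ be the prefix of $w_p$ of length $\nu$. By Proposition~\ref{prop:word}~$(ii)$, we can assign to the wires $e$ distinct indices $j_e\le\nu$ such that $\sigma_{j_e}$ is a tick symbol. Since $\sigma_1=\alpha$, we have $j_e\ge2$.

Orient each wire $e$ and number its interior vertices in $X$ consecutively from $1$. Of the vertices numbered $2q+2$ and $2q+3$, let $z_e$ be the one in $X_2$. Divide the next $4\nu$ vertices into quadruples $c_{e,1},\ldots,c_{e,\nu}$. The {\em intended label} of $z_e$ is $\mathsf{start}$, and that of $c_{e,j}^i$ is $(\sigma_j,i)$. No other vertex has an intended label. At each end of the wire, between $2q+1$ and $2q+3$ interior vertices in $X$ are left over. Note that $c_{e,j}^1\in X_1$ and $c_{e,j}^2\in X_2$.

For $1\le\lambda\le q$, let $A_\lambda$ consist of the $(2\lambda-1)$-th and $2\lambda$-th interior vertices in $X$, counted from either end of any wire. Add the following cross edges, where $e$ and $f$ range over all wires and may be equal:
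\begin{enumerate}[(a)]
\item all cross edges between $A_\lambda$ and the vertices with intended label $\lambda$;
\item the edges $c_{e,i}^1c_{f,j}^2$ with $j\ge i+p$;
\item the edges $z_ec_{f,j}^1$ with $j\ge j_e$.
\end{enumerate}
Each new edge has an end with an intended label. Such a vertex shares a neighbor in $I$ only with leaves and with the two vertices of $X$ next to it on its wire. No new edge joins such a pair, because at least $2q+1$ vertices are left over at each end, $p>0$, and $j_e\ge2$. So we have a completion $G$. We show that its partition is admissible.

\smallskip\noindent
{\em Tameness.} Only (T3) needs proof. Divide each of $X_1,X_2$ into at most $2q+1$ types: one for each intended label, one for each $A_\lambda$, and one for the remaining vertices. By (a)--(c), the vertices of one type in $X_1$ have nested neighborhoods in any one type in $X_2$. So the union of two such types contains no induced $4$-cycle.

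An induced $\overline{sK_2}$ or $K_s\square K_2$ in $G[X]$ contains $s$ disjoint pairs, each with one vertex in $X_1$ and one in $X_2$, any two of which induce a $4$-cycle. In the first case, take the non-adjacent pairs. In the second case, take the matching edges, noting that the partition of $K_s\square K_2$ into two cliques is unique. Since $s>(2q+1)^2$, two of the pairs have the same types, a contradiction.

\smallskip\noindent
{\em The rules.} Pendant paths have length at most two, so the forks are exactly the branch nodes. Leaves occur in no track and in no key. Hence tracks run along the wires, and a key consists of the first $2q$ interior vertices in $X$ from one end of a wire.

Fix a key, a label $\lambda$ and a vertex $x\in X$. One of $a_{2\lambda-1},a_{2\lambda}$ lies in the clique not containing $x$. By (a), it is adjacent to $x$ exactly when $x$ has intended label $\lambda$, and in that case the other one is adjacent to $x$ as well. So every key yields exactly the intended labels, and (R1) and (R3) hold. A blank track has at most $2(2q+3)+1$ vertices, which gives (R2).

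The cells are exactly the $c_{e,j}$. Only $c_{e,j+1}$ follows $c_{e,j}$, and the last cells are the $c_{e,\nu}$. By (b), $c_{e,i}$ sees $c_{f,j}$ if and only if $j\ge i+p$. Together with (\ref{eq:word}), this gives (R4)--(R6). By (c), $z_e$ covers $c_{f,j}$ if and only if $j\ge j_e$, which gives (R7) and (R8).
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:machine}]
$(i)$: Given an $\F_M$-free graph, find an admissible partition by Lemma~\ref{lem:finite}~$(ii)$. Since $\tau_M$ is bounded, Lemma~\ref{lem:sound} bounds $\mathrm{tw}(I)$ by a constant, and Lemma~\ref{lem:easy} applies.

\noindent
$(ii)$: Membership in \NP\ is clear. There is a constant $t_0\ge2$ with $\tau_M(t)\ge t-t_0$ for all $t$. Given a balanced formula with $k$ occurrences of literals, put $t=k+t_0$ and $L=4q+4t^2+8$. Construct the frame of Lemma~\ref{lem:hard} and complete it by Lemma~\ref{lem:complete}. This is a polynomial-time reduction from the problem in Theorem~\ref{thm:sat}.
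\qed
\end{proof}

\section{Intermediate Classes and Undecidability}

We now combine Theorem~\ref{thm:machine} with Ladner's delayed diagonalization \cite{Ladner}. We use two standard facts from computability theory (see \cite{Soare}). One is Kleene's recursion theorem in its uniform version. The other is that deciding from an index whether a recursively enumerable set is finite is $\Sigma^0_2$-complete.

\begin{lemma}\label{lem:fix}
Let $R(\F,j)$ be a semi-decidable property of finite sets $\F$ of graphs and integers $j\ge1$. From a semi-decision procedure for $R$ one can compute a finite set $\F$ for which one of the following holds:
\begin{enumerate}[$(i)$]
\item $R(\F,j)$ is true for all $j$.
\item The least $j$ for which $R(\F,j)$ fails is odd, and the five problems are \NP-complete on $\F$-free graphs.
\item The least $j$ for which $R(\F,j)$ fails is even, and the five problems are polynomial on $\F$-free graphs.
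\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_0,f_1,\ldots$ be a standard numbering of the partial computable functions. From $e$ one can construct a machine $M_e$ that computes $f_e(1),f_e(2),\ldots$ in turn. Using two copies of its states, we let it tick exactly while it works on an odd argument.

The map $e\mapsto\F_{M_e}$ is computable. By the recursion theorem, we can therefore compute an index $e$ such that, for all $j\ge1$, $f_e(j)$ is defined if and only if $R(\F_{M_e},j)$ holds. Put $\F=\F_{M_e}$. If $j$ is least such that $R(\F,j)$ fails, then $M_e$ works on $f_e(j)$ forever. From some time on it thus always ticks if $j$ is odd, and never ticks if $j$ is even. Now apply Theorem~\ref{thm:machine}.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
$(i)$: In this part, reductions are polynomial-time Turing reductions. Let $T_1,T_2,\ldots$ be an effective list of all oracle machines with explicit polynomial time bounds. Let $\mathcal A$ be a finite set of decidable languages that are not \NP-hard, and let $\mathcal B$ be a finite set of decidable languages outside \PP. Define $R$ as follows, with $\Pi$ ranging over the five problems:
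\begin{itemize}
\item $R(\F,2i-1)$: for all $\Pi$ and all $A\in\mathcal A$, the machine $T_i$ with oracle $A$ does not decide $\Pi_\F$;
\item $R(\F,2i)$: for all $\Pi$ and all $B\in\mathcal B$, the machine $T_i$ with oracle $\Pi_\F$ does not decide $B$.
\end{itemize}
This is semi-decidable, by searching for inputs on which $T_i$ errs. Take $\F$ from Lemma~\ref{lem:fix}. Case $(ii)$ of the lemma would make some $A\in\mathcal A$ \NP-hard, and case $(iii)$ would put some $B\in\mathcal B$ into \PP. So case $(i)$ holds: no $\Pi_\F$ reduces to a member of $\mathcal A$, and no member of $\mathcal B$ reduces to any $\Pi_\F$.

Since $\PP\neq\NP$, we may start with $\mathcal A=\{\emptyset\}$ and $\mathcal B=\{\mathrm{SAT}\}$. Then all five problems $\Pi_\F$ are \NP-intermediate. Adding them to both $\mathcal A$ and $\mathcal B$ and repeating the construction gives an infinite sequence of sets whose problems are pairwise incomparable.

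\smallskip\noindent
$(ii)$: Given a Turing machine $T$, let $M$ simulate $T$ on the empty input, ticking until $T$ halts and never afterwards. By Theorem~\ref{thm:machine}, $\Pi_{\F_M}$ is polynomial if $T$ halts and \NP-complete otherwise. An algorithm separating the two cases would solve the halting problem.

\smallskip\noindent
$(iii)$: Each of the two properties says that some algorithm, or some reduction from SAT, with an explicit polynomial time bound is correct on all inputs. So both are in $\Sigma^0_2$.

For hardness, take $R$ as above with $\mathcal A=\{\emptyset\}$ and $\mathcal B=\{\mathrm{SAT}\}$. Given an index of a recursively enumerable set $W$, strengthen $R(\F,j)$ for even $j$ by the semi-decidable condition $|W|\ge j$, and compute $\F$ by Lemma~\ref{lem:fix}. If $W$ is infinite, then $R$ is unchanged, and $\Pi_\F$ is \NP-intermediate. If $W$ is finite, then case $(i)$ of the lemma is impossible, and case $(ii)$ is excluded as before. Hence $\Pi_\F$ is polynomial if and only if $W$ is finite.

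Imposing $|W|\ge j$ for odd $j$ instead gives, in the same way, a set $\F$ such that $\Pi_\F$ is \NP-complete if and only if $W$ is finite.
\qed
\end{proof}

\section{Efficient Domination in Bipartite Graphs}\label{sec:bip}

Dividing the constraint vertices into two groups also settles a concrete case. Brandst\"adt and Mosca \cite{BM19} solved ED in polynomial time for $P_7$-free bipartite graphs and asked about $P_k$-free bipartite graphs for $k\ge8$.

\begin{theorem}\label{thm:bip}
ED is \NP-complete on $P_8$-free bipartite graphs.
\end{theorem}

\begin{proof}
We reduce from {\sc Exact Cover} \cite{GJ}, which asks whether the vertex set of a hypergraph $H$ can be partitioned into hyperedges. We may assume that every vertex lies in a hyperedge. Construct $G$ as follows:
\begin{itemize}
\item for each hyperedge $e$, take an edge $z_ez'_e$;
\item for each pair $v\in e$, take an edge $y_{ve}y'_{ve}$ and a vertex $a_{ve}$ adjacent to $z_e$ and $y_{ve}$;
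\item for each vertex $v$ of $H$, take a vertex $b_v$ adjacent to all $y'_{ve}$ with $v\in e$.
\end{itemize}
Finally, add all edges between the set $A$ of all $a_{ve}$ and the set $B$ of all $b_v$. The graph is bipartite, with $A$ and the primed vertices on one side.

In $G-A$ and in $G-B$, every component is a tree of radius at most three, so paths there have at most seven vertices. If an induced path meets both $A$ and $B$, then its vertices in $A\cup B$ induce a complete bipartite graph, and thus form a subpath with at most three vertices. Since $G-(A\cup B)$ is a matching, at most two further vertices lie on either side. So $G$ is $P_8$-free.

Distinct vertices of an e.d. set $D$ have distance at least three. If $a_{ve}\in D$, then $N[y'_{ve}]=\{y'_{ve},y_{ve},b_v\}$ would miss $D$. If $b_v\in D$, then $N[y_{ve}]=\{y_{ve},y'_{ve},a_{ve}\}$ would miss $D$. So $D$ avoids $A\cup B$ and contains exactly one end of each edge of the matching $G-(A\cup B)$.

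For any set $D$ of this form, $a_{ve}$ is dominated exactly once if and only if $z_e$ and $y'_{ve}$ are both in $D$ or both outside $D$. Given this, $b_v$ is dominated exactly once if and only if exactly one hyperedge $e$ containing $v$ has $z_e\in D$. Thus the e.d. sets of $G$ correspond to the exact covers of $H$.
\qed
\end{proof}

The preprint \cite{BM21} states a polynomial-time algorithm for ED on $P_8$-free bipartite graphs. By Theorem~\ref{thm:bip}, that statement cannot hold unless $\PP=\NP$.

\section{Conclusion}

The table compares our results with earlier classifications, assuming $\PP\neq\NP$. Here ``pol.'' stands for polynomial, ``\NP-c.'' for \NP-complete, and ``no dichotomy'' means that intermediate cases exist and the classification is undecidable.

\begin{center}
\begin{tabular}{|l||c|c|}
\hline
 & one forbidden graph & finitely many forbidden graphs\\
\hline\hline
ED & pol. or \NP-c. \cite{BG,BM16,LPL} & no dichotomy\\
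\hline
DS & pol. or \NP-c. \cite{Koro} & no dichotomy\\
\hline
{\sc Coloring} & pol. or \NP-c. \cite{KKTW} & no dichotomy\\
\hline
IDS, HC & & no dichotomy\\
\hline
Independent Set & \multicolumn{2}{c|}{quasi-pol. or \NP-c. \cite{Ale82,GLM}}\\
\hline
\end{tabular}
\end{center}

The sets $\F_M$ are very large, and we do not know how few forbidden graphs suffice for an intermediate class. Our construction also relies on large cliques in the instances. It therefore says nothing about efficient edge domination, whose yes-instances are $K_4$-free (see \cite{BLR}). Likewise, our {\sc Coloring} instances use an unbounded number of colors, and the case of a fixed number of colors is not covered.

\end{document}
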